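\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\ve{\varepsilon}
\def\de{\delta}
\def\al{\alpha}
\def\be{\beta}
\def\cT{\mathcal T}
\DeclareMathOperator{\den}{den}

\title{Linear extension numbers of height two posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak conjectured that every sufficiently large integer is the number
of linear extensions of a poset of height two. We prove an approximate form of
this conjecture. Around every large integer $M$, these numbers contain an
arithmetic progression of difference $M^{o(1)}$ which spans an interval of
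length $M^{1-o(1)}$. In particular, height two posets with at most $n$ elements
have $(n!)^{1-o(1)}$ distinct numbers of linear extensions. The exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
To build an object with a prescribed count, one usually looks for a recurrence
and runs it backwards. For linear extensions this leads to posets of width two
and to continued fractions. Posets of height two are the opposite extreme.
They have no long chains along which to run a recurrence, and their numbers of
linear extensions are always within an exponential factor of the maximum.
This paper describes a way to control these numbers.

\subsection{Linear extensions}
Let $e(P)$ denote the number of linear extensions of a finite poset~$P$.
Kravitz and Sah \cite{KS21} initiated the study of the set
$$\cT(n)\,:=\,\{e(P)\,:\,|P|\le n\},$$
and showed that every large integer $M$ lies in $\cT(n)$ for some
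$n=O(\log M\log\log M)$. Chan and Pak \cite[Cor.~1.7]{CP24} obtained
$|\cT(n)|=\exp\Omega(n)$ from the work of Bourgain and Kontorovich on Zaremba's
conjecture. That conjecture was recently proved by Shkredov \cite{Shk26} for
prime denominators and by Zhang \cite{Zha26} in general, which gives $n=O(\log M)$.
All these results use posets of width two. Such posets have at most $2^n$
linear extensions, so this line of work cannot go beyond the exponential scale.

\subsection{Posets of height two}
Let $\cT_2$ be the set of all numbers $e(P)$, where $P$ has height two.
Let $\cT_2(n)$ be the subset coming from posets with at most $n$ elements.

\begin{conj}[{Chan--Pak \cite[Conj.~5.17]{CP23}, see also \cite[\S5.7]{CP24}}]\label{conj:CP}
The set $\cT_2$ contains all sufficiently large integers.
\end{conj}

Very little is known towards this conjecture. Chan and Pak remark in
\cite[\S5.6]{CP24} that they know of no nontrivial bound on $|\cT_2(n)|$.
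Soukup \cite{Sou23} showed that $(10!)^2-1\notin\cT_2$, and that for every prime
$p$, almost all height two posets satisfy $p\mid e(P)$. The following is the main
result of this paper.

\begin{thm}\label{t:main}
Fix $\ve>0$. For every sufficiently large integer $M$, there is an integer
$1\le q\le M^{\ve}$ and a residue class modulo $q$, such that every integer
$M'$ in this class with
$$|M'-M|\,\le\,M\exp\big(-(\log\log M)^2\big)$$
belongs to $\cT_2$. Moreover, $q$ has no prime factor greater than $\log M$.
\end{thm}

Conjecture~\ref{conj:CP} is equivalent to this statement with $q=1$.
We do not prove the conjecture itself, see \S\ref{ss:fin-gap}. The theorem does show
that it holds up to an error $M^{o(1)}$, and it determines the growth of $|\cT_2(n)|$
on the logarithmic scale.

\begin{cor}\label{c:count}
Every integer $M$ is within distance $M^{o(1)}$ of an element of $\cT_2$. Furthermore,
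$$\big|\cT_2\cap[1,M]\big|\,=\,M^{1-o(1)}\qquad\text{and}\qquad
\big|\cT_2(n)\big|\,=\,(n!)^{1-o(1)}.$$
\end{cor}

We also obtain an analogue of Linnik's theorem with the best possible exponent.

\begin{cor}\label{c:Linnik}
Fix $\ve>0$. For every sufficiently large prime $p$, every residue class modulo $p$
contains an element of $\cT_2$ smaller than $p^{1+\ve}$.
\end{cor}

\subsection{The method}
We construct a family of height two posets $P_\theta$ indexed by $0/1$ vectors~$\theta$,
such that $e(P_\theta)$ is an exactly \emph{affine} function of~$\theta$. Since we need about
$n\log n$ bits of freedom, each element has to take part in many of the modifications,
and these interact. We cancel the interactions by making all modifications switchings
in a double cover of a graph without $4$-cycles.

The coefficients of the affine function are explicit sums of beta integrals.
We arrange that each of them, after normalization, has a large power of one chosen prime in
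its denominator, and only small powers of the other primes. The target is then
reached one prime at a time.

\subsection{Paper structure}
Section~\ref{s:def} fixes the notation and the parameters. The posets $P_\theta$ are
defined and analyzed in Section~\ref{s:con}. Section~\ref{s:proofs} contains the arithmetic part of
the argument and the proofs of the results above. Final remarks are in Section~\ref{s:fin}.

\section{Basic definitions and notation}\label{s:def}

\subsection{Posets}
We describe a poset of height two by splitting its elements into \emph{lower} and
\emph{upper} ones, and listing the relations $g\prec g'$ with $g$ lower and $g'$ upper.
Any such list defines a poset. We write $g<g'$ when $g$ precedes $g'$ in a given linear
extension. If there are $\al$ lower and $\be$ upper elements, and $n=\al+\be$, then
\begin{equation}\label{eq:triv}
e(P)\,\ge\,\al!\,\be!\,\ge\,2^{-n}\,n!\,.
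\end{equation}
Recall that $e(P)/n!$ is the volume of the set of order preserving maps $P\to[0,1]$,
see \cite{Sta86}. This volume is multiplicative for the parallel sum $P\oplus P'$.
A \emph{star} of size $g\ge1$ has one upper element above $g-1$ lower elements. Its volume is $1/g$.

\subsection{Numbers}
Let $v_p$ be the $p$-adic valuation, and let $\den(w)$ be the denominator of a rational
number $w$ in lowest terms. We use Bertrand's postulate and the classical estimates
$$\pi(z)=O(z/\log z),\qquad \sum_{p\le z}\frac{\log p}{p}=\log z+O(1),\qquad
v_p\binom{z}{i}\le\lfloor\log_p z\rfloor .$$

\subsection{Parameters}\label{ss:par}
Fix $0<\de<1/100$, and let $K:=100/\de^2$. The integer $N$ is always large in terms
of~$\de$, and implied constants may depend on~$\de$. Let
$$\al:=N+\lceil2\de N\rceil,\quad \be:=\lceil\de N\rceil,\quad n:=\al+\be,\quad
\rho:=\lfloor 2N/K\rfloor,\quad m:=\Big\lfloor\frac{\log N}{\sqrt{\log\log N}}\Big\rfloor.$$
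Note that $2^m=N^{o(1)}$, while $m!$ exceeds every fixed power of $N$. We also write
$$A:=\al-m-1,\qquad h:=\be-m-1,\qquad B:=\be+m,$$
so that $A+B+1=n$ and $B-h=2m+1$.

\section{Switching constructions}\label{s:con}

\subsection{The elements}
Our posets have four kinds of elements.

\smallskip\noindent\emph{Leaves and centers.} There are $N$ lower elements called \emph{leaves}.
For every integer $\sigma\le N$ of the form $\lceil(1+\de/2)^iN^\de\rceil$, $i\ge0$, choose
$\lfloor N/\sigma\rfloor$ disjoint sets of $\sigma$ leaves, called \emph{blocks}.
Each block has its own upper element, called its \emph{center}. There are
$O(N^{1-\de})$ centers in total.

\smallskip\noindent\emph{Rows.} A row $R$ consists of two lower elements $a_R,t_R$ and an upper
element $s_R$. It has a \emph{label} $(X_R,S_R)$, where $X_R$ is a set of leaves and $S_R$ is a
set of centers. There are $\rho$ \emph{marked} rows, whose labels are arbitrary for now.
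Each marked row $R$ has an unmarked \emph{mate} $R'$ with the same label.

\smallskip\noindent\emph{Columns.} A column $C$ consists of a lower element $v_C$, two upper
elements $b_C,u_C$, and a \emph{core} of $m$ lower and $m$ upper elements. It has a \emph{type} $(j,I)$,
where $1\le j<m$. To define it, let $l:=m-j+1$, and consider the \emph{levels}
$$T_0=\{b_C\},\quad T_1,\ T_2,\ \ldots,\ T_{2l},\quad T_{2l+1}=\{a\}.$$
Here $a$ is a placeholder, and $T_1,\dots,T_{2l}$ partition the core. Odd levels are lower and
even levels are upper. We have $|T_1|=|T_2|=j$, and all other levels are singletons.
A pair in $T_i\times T_{i+1}$ is an \emph{ascent} if $i$ is odd, and a \emph{descent} if $i$ is even.
The set $\mathcal D_j$ of descents has size $m+j$, and $I$ is a subset of $\mathcal D_j$.
Each \emph{marked} column $C$ has an unmarked mate $C'$ of the same type.
The marked columns are listed in \S\ref{ss:graph}; together with their mates they have $N^{1/2+o(1)}$ elements.

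\smallskip\noindent\emph{Padding.} We add a set $U$ of lower elements and a set $U'$ of upper elements,
so that there are $\al$ lower and $\be$ upper elements in total. By the choice of $\rho$,
\begin{equation}\label{eq:pad}
|U|\ge\de N\qquad\text{and}\qquad \be-|U'|\le\de\be/10.
\end{equation}

\smallskip
The elements $a_R$ and $b_C$ are called \emph{ports}.

\subsection{The double cover}\label{ss:graph}
For every $1\le j<m$, take $(j+1)^2-1$ \emph{bundles} of \emph{order}~$j$. Each of them consists of
one \emph{slot} of type $(j,I)$ for every $I\subseteq\mathcal D_j$. Number all slots by $1,\dots,d$, where
$d\le m^34^m=N^{o(1)}$.

Choose a prime $q_0\in[\sqrt N,2\sqrt N]$. The marked columns are indexed by pairs
$(i,\xi)\in\{1,\dots,d\}\times\mathbb F_{q_0}$, and column $(i,\xi)$ has the type of slot~$i$.
Assign to the marked rows distinct polynomials $f_R\in\mathbb F_{q_0}[z]$ of degree at most one.
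Let $G$ be the bipartite graph which joins $R$ to the columns $(i,f_R(i))$, $1\le i\le d$.
Every marked row has one neighbor in each slot. Two rows have at most one common neighbor,
so $G$ has no $4$-cycles.

Let $\theta$ assign a value $\theta_{RC}\in\{0,1\}$ to each edge $RC$ of $G$. Define a graph $G_\theta$
on the ports by taking, for every edge $RC$, the two edges
$$a_Rb_C,\ \ a_{R'}b_{C'}\quad\text{if }\theta_{RC}=1,\qquad\qquad
a_Rb_{C'},\ \ a_{R'}b_C\quad\text{if }\theta_{RC}=0.$$
This is a double cover of $G$, so it has no $4$-cycles either.

\subsection{The relations}
In the poset $P_\theta$, every lower element is below every upper element, with the
following exceptions. Here $R$ and $C$ range over all rows and columns, marked or not.
\begin{enumerate}
\item A leaf is incomparable to the centers of the blocks not containing it, and to $s_R$ if it is not in $X_R$.
\item The port $a_R$ is incomparable to $s_R$ and to the centers in $S_R$. If $R$ is marked,
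then $t_R$ is incomparable to $s_R$.
\item Lower elements of columns are incomparable to all centers and to all elements $s_R$.
\item The element $v_C$ is incomparable to $b_C$ and to the upper elements of the core of~$C$. If $C$ is marked,
it is also incomparable to $u_C$.
\item Let $C$ have type $(j,I)$, and let any row port take the place of~$a$. A lower and an upper element in the
levels of $C$, not both ports, are incomparable unless they form an ascent, or a descent which belongs to $I$.
\item Two ports are incomparable if they are adjacent in $G_\theta$.
\end{enumerate}
Only the last rule depends on $\theta$. Let $P^-$ be the poset obtained by making all ports
pairwise incomparable.

\begin{lemma}\label{l:size}
For all labels and all $\theta$, we have $\al!\,\be!\le e(P_\theta)\le(3/\de)\,\al!\,\be!$\,.
\end{lemma}

\begin{proof}
The lower bound is \eqref{eq:triv}. In a linear extension, consider the segment from the first upper element
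to the last lower element, which may be empty. It contains no padding. Suppose it has $i$ lower and $j$ upper elements.
Let $\al':=\al-|U|$ and $\be':=\be-|U'|$. The number of such linear extensions is at most
$$\binom{i+j}{i}\,\frac{\al'!\,(\al-i)!}{(\al'-i)!}\,\frac{\be'!\,(\be-j)!}{(\be'-j)!}\ \le\
\al!\,\be!\,\binom{i+j}{i}\Big(\frac{\al'}{\al}\Big)^i\Big(\frac{\be'}{\be}\Big)^j.$$
By \eqref{eq:pad}, we have $\al'/\al+\be'/\be\le1-\de/2+\de/10$. Now sum over $i$ and $j$.
\end{proof}

\subsection{Linearity}
In a linear extension of $P^-$, call a row $R$ \emph{active} if $s_R<t_R$. Call a column $C$
\emph{active} if $u_C<v_C$. Only marked rows and columns can be active. Let $\omega(R,C)$ be the number
of linear extensions of $P^-$ in which $R$ and $C$ are active and $b_C<a_R$.

\begin{lemma}\label{l:linear}
There is an integer $E_0$ independent of $\theta$, such that
$$e(P_\theta)\,=\,E_0\,+\sum_{RC\in G}\theta_{RC}\;\omega(R,C).$$
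\end{lemma}

\begin{proof}
For a linear extension of $P^-$, let $\Gamma$ be the set of pairs of ports $a_Rb_C$ with $b_C<a_R$.
It is a linear extension of $P_\theta$ if and only if $\Gamma\subseteq G_\theta$. We make three observations.

First, at most one row is active, since $t_{R_1}\prec s_{R_2}$ for distinct rows $R_1,R_2$. Similarly,
at most one column is active.

Second, if $R$ is active, then all other row ports precede $s_R$, and all column ports follow $t_R$.
Hence every edge of $\Gamma$ contains $a_R$. If $C$ is active, then all row ports precede $u_C$, and all other column
ports follow $v_C$. Hence every edge of $\Gamma$ contains $b_C$.

Third, in $P^-$ a marked row differs from its mate only by the relation between $t$ and $s$.
Thus, exchanging a row with its mate is a bijection on the linear extensions of $P^-$ with no active row,
and it does not affect which column is active. The same holds with rows and columns interchanged. We call these bijections \emph{swaps}.

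We now split the linear extensions of $P_\theta$ according to which row and column are active.

Suppose $R$ and $C$ are both active. Then $\Gamma\subseteq\{a_Rb_C\}$. The case $\Gamma=\varnothing$ contributes a
constant. The other case contributes $\theta_{RC}\,\omega(R,C)$ if $RC\in G$, and zero otherwise.

Suppose $R$ is active and no column is. Then $\Gamma$ is a set of edges of $G_\theta$ at $a_R$, so it is
determined by a set of neighbors of $R$ in $G$. Changing $\theta$ replaces some ports $b_C$ in $\Gamma$ by the ports of their mates,
and this is achieved by column swaps. So the contribution does not depend on~$\theta$. The case of an active column and no active row is symmetric.

Finally, suppose nothing is active. The case $\Gamma=\varnothing$ again contributes a constant. Otherwise, let $a$ be the last row port
and $b$ the first column port in the linear extension. If $a'b'\in\Gamma$, then $ab$, $ab'$ and $a'b$ are also in $\Gamma$.
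Since $G_\theta$ has no $4$-cycles, we have $a'=a$ or $b'=b$. Therefore, $\Gamma$ is a tree in which every edge meets the edge $ab$,
and it projects isomorphically onto a tree of the same form in $G$. Each such tree in $G$ has exactly two lifts to $G_\theta$.
A lift contains at most one port from each pair of mates, so any two lifts, for any two values of $\theta$, differ by swaps.
Hence this contribution does not depend on $\theta$ either.
\end{proof}

\subsection{The weights}
Let $y$ be the number of upper elements which lie in $U'$ or in a column other than a given one. This does not depend on the column. Let
$$W_*\,:=\,\frac{A!\;h!}{(y+1)(y+2)}\,.$$
A label $(X,S)$ is \emph{$(r,k)$-regular} if $S$ consists of $k$ centers with disjoint blocks, and each of these blocks has exactly
$r-1$ leaves outside $X$. For such a label, define $x:=|U|+|X|+4\rho$, and
\begin{equation}\label{eq:w}
\tau_i:=\frac{i!}{(x+r)(x+2r)\cdots(x+ir)}\cdot\frac{(A+i)!\,(B-i)!}{A!\;B!}\,,\qquad
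\kappa_k:=\frac{(h-k)!\;B!}{h!\,(B-k)!}\,,
\end{equation}
\begin{equation}\label{eq:w2}
w\,:=\,\kappa_k\sum_{i=0}^k\binom ki\tau_i\,,\qquad\qquad W\,:=\,\frac{W_*\,w}{x(x-1)}\,.
\end{equation}
We write $w(R)$ and $W(R)$ for these numbers when the label belongs to the row $R$.

\begin{lemma}\label{l:weight}
Let $R$ be a marked row with a regular label. Then $\omega(R,C)$ depends on the marked column $C$ only through its type $(j,I)$, and
$$\sum_{I\subseteq\mathcal D_j}(-1)^{|I|}\,\omega\big(R,(j,I)\big)\,=\,(j!)^2\;W(R).$$
In particular, $W(R)$ is an integer.
\end{lemma}

\begin{proof}
We drop the subscripts $R$ and $C$. Every linear extension counted by $\omega(R,C)$ satisfies
$$s<t<b<a<u<v,$$
and $v$ is the last lower element. Lower elements of the other columns precede $b$, and their upper elements follow $v$.
Once this holds, the relations of these elements which depend on the types of their columns are satisfied automatically. This proves the first claim.

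The other row ports precede $s$, hence they precede the upper elements of the core of $C$. So the only effect of $I$ is to require that the two elements of each descent in $I$ appear in the
order opposite to that of their levels. By inclusion--exclusion, the alternating sum counts the orders in which all ascents and all descents follow the order of
the levels. In these orders the core lies between $b$ and $a$, in one of $(j!)^2$ arrangements. The remaining conditions are as follows.
\begin{itemize}
\item The sets $U$ and $X$ and the lower elements of the other rows precede $s$. There are $x-2$ such elements.
\item The other leaves and the lower elements of the other columns precede $b$. There are $A-x$ such elements, of which $k(r-1)$ lie in the blocks of $S$.
\item Each center in $S$ follows $t$ and the leaves of its block.
\item The set $U'$ and the upper elements of the other columns follow $v$. There are $y$ such elements.
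\item The remaining $h-2-k-y$ upper elements follow $a$. These are the centers outside $S$ and the upper elements of the other rows.
\end{itemize}
These conditions are relations of $P^-$, and together with the order of $s,t,b,a,u,v$ and the core they imply all other relations in (i)--(v).

We now compute the volume, using the same letters for the elements and their coordinates. A center in $S$ together with its $r-1$ leaves outside $X$ contributes
$$\phi\,:=\,\int_t^1\min\{z,b\}^{r-1}\,dz\ =\ \frac{b^r-t^r}{r}\,+\,b^{r-1}(1-b).$$
Hence the alternating sum equals $(j!)^2\,n!$ times
$$\int_{0<s<t<b<a<u<v<1}s^{x-2}\,b^{A-x-k(r-1)}\,\phi^k\,\frac{(a-b)^{2m}}{(2m)!}\,(1-a)^{h-2-k-y}\,(1-v)^y .$$
Integrating over $s,v,u$ and $a$ gives
$$\frac{(h-k)!}{(x-1)(y+1)(y+2)\,(B-k)!}\ \int_{0<t<b<1}t^{x-1}\,b^{A-x-k(r-1)}\,\phi^k\,(1-b)^{B-k}.$$
Expand $\phi^k$ by the binomial theorem, and use
$$\int_0^bt^{x-1}\Big(\frac{b^r-t^r}{r}\Big)^i\,dt\,=\,\frac{i!\;b^{x+ir}}{x(x+r)\cdots(x+ir)}\,.$$
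In the $i$-th term we are left with $\int_0^1b^{A+i}(1-b)^{B-i}\,db=(A+i)!\,(B-i)!/n!$\,. Collecting the factors gives \eqref{eq:w2}.
The last claim is the case $j=1$.
\end{proof}

\begin{prop}\label{p:comb}
Give the marked rows arbitrary regular labels. Then there is an integer $E$, such that for all integers $c_R$ with $|c_R|\le(m!)^2/3$,
we have
$$E\,+\,\sum_Rc_R\,W(R)\,=\,e(P_\theta)\quad\text{for some }\theta.$$
\end{prop}

\begin{proof}
Fix a marked row $R$ and a bundle of order $j$. Consider the edges of $G$ from $R$ to the columns in the slots of this bundle.
Say that the bundle is \emph{on} for $R$ if $\theta=1$ on those edges with $|I|$ even, and $\theta=0$ on those with $|I|$ odd.
Say that it is \emph{off} in the opposite state. By Lemmas~\ref{l:linear} and~\ref{l:weight}, turning it from off to on increases $e(P_\theta)$ by
$(j!)^2\,W(R)$, regardless of all other edges.

Every integer $0\le c<(m!)^2$ is of the form $\sum_{j=1}^{m-1}c_j(j!)^2$ with $0\le c_j\le(j+1)^2-1$. Starting with all bundles off,
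we can therefore add $c\,W(R)$ for any such $c$, independently for each row. Let $E$ be the value obtained when $c=\lfloor(m!)^2/2\rfloor$ for all rows.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{One prime at a time}
For a prime $p\le B$, let $\lambda_p:=\lfloor\log_pn\rfloor$. Define
$$\Lambda\,:=\,\prod_{p\le B}p^{\lambda_p}.$$
Fix a prime $p\le B$, and let $r=p^f$ be its least power with $r\ge N^\de$. Note that $r\le B$.
Choose a block size $\sigma$ with $r\le\sigma\le(1+\de)r$, and let $k_p:=\lfloor N/\sigma\rfloor-1$. Then
\begin{equation}\label{eq:kp}
\frac{N}{(1+\de)\,r}-2\ \le\ k_p\ \le\ \frac Nr\ \le\ N^{1-\de}.
\end{equation}
Let $X$ contain all but $r-1$ leaves from each of the first $k_p$ blocks of size $\sigma$. Add to $X$ fewer than $r$ leaves from the last block
of this size, so that $x=|U|+|X|+4\rho$ is divisible by $r$. Write $x=r\ell$.

For $0\le k\le k_p$, let $S$ consist of the centers of the first $k$ of these blocks. The label $(X,S)$ is $(r,k)$-regular. Denote its normalized weight \eqref{eq:w2}
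by $w_{p,k}$. Note that $x\ge\de N$ and $x+kr\le n$, and that $x$ and the numbers $\tau_i$ do not depend on $k$.

\begin{lemma}\label{l:val}
For all $0\le k\le k_p$, we have:
\begin{enumerate}
\item $0<w_{p,k}\le4$,
\item $\den(w_{p,k})\le n^{2k}$,
\item $\den(w_{p,k})$ divides $r^k\Lambda^3$,
\item there is an index $k^*\le k$, such that $v_p\big(\den(w_{p,k^*})\big)\ge fk-2\lambda_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:kp}, we have
$$\binom ki\tau_i\,\le\,\Big(\frac{kn}{x(B-k)}\Big)^i\le\,2^{-i}\qquad\text{and}\qquad
\kappa_k\,\le\,\Big(1+\frac{2m+1}{h-k}\Big)^k\le\,2.$$
This proves (i). The numerator $B!/(B-k)!$ of $\kappa_k$ cancels the factor $B!/(B-i)!$ in the denominator of $\tau_i$. Hence
\begin{equation}\label{eq:den}
\den(w_{p,k})\ \ \text{divides}\ \ \prod_{i=1}^k(x+ir)(h-i+1)\,=\,r^k\prod_{i=1}^k(\ell+i)(h-i+1).
\end{equation}
This proves (ii). Since $\ell+k\le n/r\le B$, it also shows that $\den(w_{p,k})$ has no prime factor greater than $B$. Next, rewrite \eqref{eq:w} as
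\begin{equation}\label{eq:binom}
\tau_i\,=\,r^{-i}\,\frac{\binom{n-1}{B}}{\binom{\ell+i}{i}\binom{n-1}{B-i}}\,,\qquad\qquad
\kappa_k\,=\,\frac{\binom{B}{2m+1}}{\binom{B-k}{2m+1}}\,.
\end{equation}
Each binomial coefficient here has valuation at most $\lambda_{p'}$ at every prime $p'\le B$. This proves (iii).

Finally, binomial inversion in \eqref{eq:w2} gives
$$\tau_k\,=\,\sum_{j=0}^k(-1)^{k-j}\binom kj\,\frac{w_{p,j}}{\kappa_j}\,.$$
Thus $v_p(w_{p,j}/\kappa_j)\le v_p(\tau_k)$ for some $j\le k$. By \eqref{eq:binom}, we have $v_p(\tau_k)\le-fk+\lambda_p$ and
$v_p(\kappa_j)\le\lambda_p$. Taking $k^*:=j$ proves (iv).
\end{proof}

\subsection{A long progression}

\begin{prop}\label{p:AP}
For every large $N$, there are positive integers $E$ and $Q$, such that $Q$ divides the integer $W_*$,
$$\al!\,\be!\,\le\,E\,\le\,(3/\de)\,\al!\,\be!\,,\qquad \log Q\,\le\,6\de N\log N,$$
and every integer congruent to $E$ modulo $Q$ in the interval $[E-W_*,E+W_*]$ is the number of linear extensions of a height two poset with $n$ elements.
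\end{prop}

\begin{proof}
We choose a list of regular labels with normalized weights $w^{(0)},w^{(1)},\ldots,w^{(\nu)}$. Let $D_i$ be the least common multiple of the denominators of
$w^{(0)},\dots,w^{(i)}$. We begin with $w^{(0)}:=w_{2,0}=1$, so the additive group generated by $w^{(0)},\dots,w^{(i)}$ is $D_i^{-1}\zz$. We will ensure that
\begin{equation}\label{eq:step}
D_i/D_{i-1}\,\le\,n^{K+6}\qquad\text{for all }1\le i\le\nu.
\end{equation}

\emph{First stage.} For every prime $p\le B$, take $k:=\lceil5\log n/\log r\rceil$, and add $w_{p,k^*}$ to the list. We have $k\le6/\de$. We also have $k\le k_p$:
this is clear from \eqref{eq:kp} if $r\le\sqrt N$, and otherwise $k\le11\le k_p$ because $r\le B$. By Lemma~\ref{l:val}\,(ii), these steps satisfy \eqref{eq:step}.
Since $fk\ge5\lambda_p$, part~(iv) shows that after this stage $D_i$ is divisible by $\Lambda^3$.

\emph{Second stage.} For every prime $N^\de\le p\le B$, we have $r=p$. Let $\Delta_p:=\lceil K\log n/\log p\rceil$. For each of the values
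$k=\Delta_p,2\Delta_p,\ldots$ not exceeding $k_p$, in increasing order, add $w_{p,k^*}$ to the list. By part~(iv), before this step we have
$v_p(D_{i-1})\ge k-\Delta_p-2\lambda_p$. By part~(iii), the new denominator divides $p^k\Lambda^3$. Since $\Lambda^3$ divides $D_{i-1}$, the ratio
$D_i/D_{i-1}$ is a power of $p$ which is at most $p^{\Delta_p+5\lambda_p}\le n^{K+6}$. This proves \eqref{eq:step}.

The length of the list is at most
$$1+\pi(B)+\sum_{p\le B}\frac{N\log p}{p\,K\log n}\ \le\ \big(1+o(1)\big)\frac NK\ \le\ \rho.$$
So we can assign these labels to marked rows, and give the remaining marked rows the first label. For $D:=D_\nu$, we obtain from \eqref{eq:kp} that
\begin{align*}
\log D\ &\ge\sum_{N^\de\le p\le B}(k_p-\Delta_p-2\lambda_p)\log p\ \ge\sum_{N^\de\le p\le B}\Big(\frac{N\log p}{(1+\de)\,p}-(K+5)\log n\Big)\\
&\ge\ (1-2\de)\,N\log N-O(N).
\end{align*}
By Lemma~\ref{l:weight}, all numbers $W_*\,w^{(i)}$ are integers. They include $W_*$, and they generate the group $Q\zz$, where $Q:=W_*/D$. Thus $Q$ is a positive integer dividing $W_*$.
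Since $\log W_*\le\log n!\le(1+3\de+o(1))N\log N$, we get $\log Q\le6\de N\log N$.

Now let $z\in D^{-1}\zz$ with $|z|\le1$. Note that $w^{(i)}$ generates the quotient $D_i^{-1}\zz/D_{i-1}^{-1}\zz$. Hence, for $i=\nu,\dots,1$ in turn, we can choose integers
$0\le c_i<D_i/D_{i-1}$ such that
$$z-c_\nu w^{(\nu)}-\ldots-c_iw^{(i)}\,\in\,D_{i-1}^{-1}\zz.$$
The final remainder is an integer $c_0$. By \eqref{eq:step} and Lemma~\ref{l:val}\,(i), we have $|c_0|\le1+4\rho\,n^{K+6}$. By \eqref{eq:w2}, the number
$W_*z=\sum c_iW_*w^{(i)}$ is an integer combination of the weights $W(R)$, with coefficients at most $n^{K+10}\le(m!)^2/3$ in absolute value.
Proposition~\ref{p:comb} shows that $E+W_*z=e(P_\theta)$ for some $\theta$. The bounds on $E$ follow from Lemma~\ref{l:size} applied to $z=0$.
\end{proof}

\subsection{Moving the progression}
To place the progression over a given integer, we take a parallel sum with stars. Their sizes are supplied by the next lemma.

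\begin{lemma}\label{l:tune}
For every real $z\in[N^{3/5},2N^{3/5}]$, there are positive integers $g_1,g_2,\ldots$ with
$$\sum_i g_i\,=\,\lfloor N^{2/3}\rfloor\qquad\text{and}\qquad\Big|\,z-\sum_i\log g_i\,\Big|\,\le\,N^{-3m}.$$
\end{lemma}

\begin{proof}
Let $J:=20m$ and $Y:=\lfloor N^{1/5}\rfloor$. For integers $2J\le g\le Y$, consider the finite difference
$$\gamma(g)\,:=\,\sum_{i=0}^J(-1)^{i+1}\binom Ji\log(g+i)\,=\,(J-1)!\int_{[0,1]^J}\frac{d\xi_1\cdots d\xi_J}{(g+\xi_1+\ldots+\xi_J)^J}\,.$$
The integral shows that $\gamma$ is positive and decreasing, and that
$$\gamma(g+1)\ge\gamma(g)/2,\qquad\gamma(2J)\ge9^{-J},\qquad(2Y)^{-J}\le\gamma(Y)\le(J/Y)^J\le N^{-3m}.$$

Start with a list containing $\lfloor N^{1/10}\rfloor$ copies of every integer in $[2,Y+J]$. The sum of their logarithms is less than $z$. Append copies of $2$ until the
\emph{deficit} $z-\sum\log g_i$ lies in $[0,\log2)$. A \emph{move at $g$} removes $\binom Ji$ copies of $g+i$ for every even~$i$, and adds $\binom Ji$ copies of $g+i$ for every odd~$i$.
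It decreases the deficit by $\gamma(g)$.

While the deficit is at least $\gamma(Y)$, make the move with the largest $\gamma(g)$ not exceeding the deficit. There are at most $9^J$ moves at $g=2J$. Every other move at least halves the
deficit, so there are $O(J\log N)$ of those. In total we add and remove $N^{o(1)}$ entries, so the required copies are always available. The final deficit is less than $N^{-3m}$, and the sum of the list is
$O(N^{3/5})$. Append copies of $1$ to make the sum equal to $\lfloor N^{2/3}\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Choose $\de<\min\{\ve/7,1/100\}$. For every large $N$, take $E$ and $Q$ from Proposition~\ref{p:AP}, and let
$$n':=\lfloor N^{2/3}\rfloor,\qquad\Phi(N):=E\cdot(n+n')!/n!\,.$$
When $N$ increases by one, the numbers $\al,\be,n$ and $n'$ change by $O(1)$. By the bounds on $E$, the number $\log\Phi(N)$ then changes by $O(\log N)$. Also,
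$\log\Phi(N)=(1+3\de+o(1))N\log N$. Hence, for every large $M$ there is $N$ such that
$$z:=\log\Phi(N)-\log M\,\in\,[N^{3/5},2N^{3/5}].$$
For this $N$, we have $\log M=(1+3\de+o(1))N\log N$.

Let $F$ be the parallel sum of stars whose sizes $g_i$ are given by Lemma~\ref{l:tune}. For every height two poset $P$ with $n$ elements, the poset $P\oplus F$ has height two, and
$$e(P\oplus F)\,=\,c\cdot e(P),\qquad\text{where}\quad c\,:=\,\binom{n+n'}{n}\,e(F)\,=\,\frac{(n+n')!}{n!\,\prod g_i}\,.$$
By Proposition~\ref{p:AP}, the set $\cT_2$ contains every integer in $[cE-cW_*,cE+cW_*]$ which is congruent to $cE$ modulo $q:=cQ$.

By the choice of $F$, we have $|cE-M|\le2MN^{-3m}$. On the other hand,
$$W_*\,\ge\,\al!\,\be!\;n^{-2m-4}\,\ge\,(\de/3)\,E\,n^{-2m-4},$$
so $cW_*\ge3MN^{-3m}$. Thus the interval contains all integers within distance $MN^{-3m}$ of $M$. Since $m=o(\log N)$ and $N\le\log M$, we have
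$N^{3m}\le\exp\big((\log\log M)^2\big)$.

It remains to bound $q$. We have
$$\log q\,\le\,n'\log(n+n')+6\de N\log N\,\le\,7\de\log M\,\le\,\ve\log M.$$
Finally, $c$ divides $(n+n')!$ and $Q$ divides $A!\,h!$, so all prime factors of $q$ are at most $n+n'\le\log M$. \qed

\subsection{Proof of Corollaries~\ref{c:count} and~\ref{c:Linnik}}
Fix $0<\ve<1$. For large $M$, the progression in Theorem~\ref{t:main} has a term within distance $M^\ve$ of $M$. It has at least $M^{1-\ve-o(1)}$ terms, all of them at most $2M$.
This proves the first two claims of Corollary~\ref{c:count}. By \eqref{eq:triv}, a height two poset with $e(P)<2^{-n}n!$ has at most $n$ elements. Therefore,
$$n!\ \ge\ |\cT_2(n)|\ \ge\ \big|\cT_2\cap[1,2^{-n}n!)\big|\ =\ (n!)^{1-o(1)}.$$

For Corollary~\ref{c:Linnik}, apply the theorem to $M:=\lfloor p^{1+\ve}/2\rfloor$, with $\ve/4$ in place of $\ve$. We obtain a progression in $\cT_2$ with at least $p$ terms, all smaller than $p^{1+\ve}$.
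Its difference is coprime to $p$, since $p>\log M$. So it meets every residue class modulo $p$. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:fin-gap}
The construction in this paper cannot give Conjecture~\ref{conj:CP}. The elements of $U$ are interchangeable, so $e(P_\theta)$ is always divisible by $|U|!$\,.
Odd values require posets of a very different shape: by \cite{Sou23}, their comparability graphs have a unique perfect matching, after the removal of at most one isolated element.
The difficulty is to keep the symmetry used in Lemma~\ref{l:linear} without paying for it in divisibility. It remains open whether $\cT_2$ has positive density, or even whether
$|\cT_2(n)|\ge c^n\,n!$ for some $c>0$.

\subsection{}
The idea of deleting a relation, so that the count changes by the number of linear extensions which violate it, is the basis of the constructions of Kravitz and Sah \cite[\S2]{KS21}, and of the hybrid sums and
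the flip-flop poset of Chan and Pak \cite[\S3]{CP24}. Gadgets adapted to individual primes were used for height two posets by Dittmer and Pak \cite{DP20}, in their proof of \#P-completeness.
Changing a double cover along an edge is a standard operation on signed graphs, and the graph $G$ is a part of the classical point-line incidence graph. The use of finite differences in Lemma~\ref{l:tune} goes back to
the Prouhet--Tarry--Escott problem.

\subsection{}
The closest result for another counting function is due to Jain \cite{Jai26}. He showed that simple graphs on $n$ vertices have at least $\exp(cn\log n)$ distinct numbers of spanning trees, for every $c<1/4$ and large~$n$.
His proof also relies on duplicating a part of the structure. There the two copies produce a divisor of the count, while here they cancel the nonlinear terms.

\end{document}
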